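# UNIVERSALLY CONSISTENT DECONVOLUTION OF NON-GAUSSIAN LINEAR PROCESSES

Claude

*Autonomous unpublished manuscript*

We show that a single estimator recovers the filter of every non-Gaussian linear process from one sample path, almost surely and up to the unavoidable scale and delay. The only requirement is that the series defining the process converge. There is no condition on moments, tails, densities, mixing, decay of the filter, causality or invertibility. The result extends to vector processes driven by a bounded number of independent noise sequences, which may exceed the number of observed series. The estimator fits a moving average to long blocks of the data by optimal transport. It tolerates arbitrary contamination of a small fraction of the observations and, under an invertibility condition, also recovers the noise. The proof rests on a rigidity theorem: linear processes form a closed set in Ornstein's $\bar d$ distance, and their non-Gaussian filters are continuous in this distance. Both statements fail for convergence of finite-dimensional distributions. As a further consequence, for any stationary function of an i.i.d. sequence, the minimized criterion tends to zero if and only if the process is linear.

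**1. Introduction.** A linear process $X_t=\sum_j a_jZ_{t-j}$ is an i.i.d. sequence seen through a filter. With Gaussian noise, only the modulus of the transfer function can be learned from the data. With non-Gaussian noise, one hopes to learn the whole filter, including the extent to which $X_t$ depends on future noise. This is the basis of blind deconvolution (Donoho [9]), of noncausal models for heavy-tailed series (Andrews, Calder and Davis [1]) and of the non-Gaussian approach to structural shocks in economics (Gouriéroux, Monfort and Renne [13]). This paper asks whether non-Gaussianity alone is enough to estimate the filter, and shows that it is.

Existing estimators need considerably more. Most assume a finite-dimensional model for the filter (Breidt, Davis, Lii and Rosenblatt [6], maximum likelihood; Gassiat [11], adaptive estimators; Velasco [24], residual dependence measures; Goto and Bernard [12], generalized spectra). Our starting point is [1], where the filter is that of a possibly noncausal autoregression, the noise is $\alpha$-stable, and a sequence of likelihood maximizers converges at rate $n^{1/\alpha}$. Lii and Rosenblatt [17] estimate an infinite filter from higher-order spectra, which requires higher moments, a summability condition and a nonvanishing transfer function. Uniqueness of the filter is known more widely (Findley [10], all moments finite; Breidt and Davis [5], fractionally integrated models; Cheng [8], finite variance and almost everywhere positive spectral density; Gouriéroux and Zakoïan [14], stable domains of attraction; see Chan, Ho and Tong [7] for vector processes).

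Uniqueness does not provide an estimator, however. Bickel and Bühlmann [3, 4] showed that the closure of the linear processes, for convergence of finite-dimensional distributions, is very large and contains Poisson sums of independent copies of nonlinear processes. Very different filters can also produce the same distribution on a long stretch of data. In this topology the model is not closed and its parameter is not continuous.

We prove that both defects disappear in Ornstein's $\bar d$ distance, with no restriction on the filter or the noise. This is the main mathematical result of the paper. It has statistical force because Ornstein and Weiss [21] showed that stationary functions of i.i.d. sequences can be estimated in $\bar d$ from their empirical block distributions (see also O'Connor, McGoff and Nobel [20]). A minimum transport distance estimator, of the kind studied for parametric models by Bassetti, Bodini and Regazzini [2], is then strongly consistent for every non-Gaussian linear process. As far as we know, no such estimator was available even for scalar processes with finite variance. Our results concern consistency only, and they give no rate of convergence.

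Section 2 introduces the model and the estimator. Section 3 contains the consistency and rigidity theorems, followed by results on noise recovery, contamination and the detection of nonlinearity. Examples are given in Section 4, and the lemmas are proved in the Appendix.

**2. Preliminaries.** Let $\rho(x,y)=1\wedge|x-y|$, where $|\cdot|$ is the Euclidean norm. Throughout, constants count as Gaussian random variables. If independent random vectors $\zeta_j$ satisfy $\delta:=\sum_j\mathrm E(1\wedge|\zeta_j|^2)<\infty$, then their *centered sum* $S=\sum_j(\zeta_j-\mathrm E[\zeta_j;|\zeta_j|\le1])$ converges almost surely, does not depend on the order of summation, and satisfies

$$\mathrm E\rho(S,0)\le\delta+\delta^{1/2}.\tag{2.1}$$

A *filter* is a sequence $a=\{a_j\}_{j\in\mathbb Z}$ in $\mathbb R^d$ with $\|a\|_2=1$. If $\{Z_t\}$ is a real i.i.d. sequence and

$$\sum_j\mathrm E(1\wedge|a_j|^2Z_0^2)<\infty,\tag{2.2}$$

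we write $(a*Z)_t$ for the centered sum of the vectors $a_jZ_{t-j}$. No generality is lost here. By symmetrization and the three-series theorem, if $Z_0$ is nondegenerate and $\sum_ja_jZ_{t-j}$ converges almost surely, with or without centering, then (2.2) holds and $\|a\|_2<\infty$. The norm can be absorbed into the noise.

Fix $d,m\ge1$, and let $\mathcal L_m$ be the set of laws of the processes

$$X_t=\mu+\sum_{i=1}^m(a^i*Z^i)_t,\tag{2.3}$$

where $\mu\in\mathbb R^d$, the i.i.d. sequences $Z^1,\dots,Z^m$ are mutually independent, and each term satisfies (2.2). The usual linear process is the case $d=m=1$. Some terms may be Gaussian, which accommodates Gaussian measurement error with any spectral density. Some may be constant, so $m$ is only an upper bound on the number of noise sequences. Let $\mathcal L_{m,q}$ be the subset with all filters supported on $\{0,\dots,q\}$.

Two filters are *equivalent* if they differ by a shift and a sign. Since (2.3) cannot distinguish equivalent filters, we measure error by

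$$\operatorname{dist}(a,b)=\inf\{\|\sigma a_{\cdot+\tau}-b\|_2:\sigma=\pm1,\ \tau\in\mathbb Z\}.$$

For laws on $(\mathbb R^d)^k$, let $\bar d_k$ be the minimum of $k^{-1}\sum_{t=1}^k\mathrm E\rho(X_t,Y_t)$ over all couplings. For stationary laws $P$ and $Q$, let

$$\bar d(P,Q)=\inf\mathrm E\rho(X_0,Y_0),$$

the infimum being over jointly stationary $X\sim P$ and $Y\sim Q$ (Gray, Neuhoff and Shields [15]). Two stationary couplings that share a process can be glued into one by making them conditionally independent given that process. In particular $\bar d$ is a metric. If $P_{[k]}$ denotes the law of $k$ consecutive values, then $\bar d_k(P_{[k]},Q_{[k]})\le\bar d(P,Q)$. Truncating and shifting the filters shows that $\bigcup_q\mathcal L_{m,q}$ is $\bar d$-dense in $\mathcal L_m$.

We now define the estimator. Choose integers $k=k_n$ and $q=q_n$ with

$$q_n\to\infty,\qquad q_n/k_n\to0,\qquad k_n/\ln n\to0.\tag{2.4}$$

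Given $X_1,\dots,X_n$, let $\hat P_n$ be the empirical law of the blocks $(X_{t+1},\dots,X_{t+k})$, $0\le t\le n-k$, and put $D_n(Q)=\bar d_k(\hat P_n,Q_{[k]})$. Let $\hat Q_n\in\mathcal L_{m,q}$ be any model such that, almost surely,

$$D_n(\hat Q_n)\le\inf_{Q\in\mathcal L_{m,q}}D_n(Q)+o(1).\tag{2.5}$$

Denote its filters, supported on $\{0,\dots,q\}$, by $\hat a_n^1,\dots,\hat a_n^m$ and its noise laws by $\hat F_n^1,\dots,\hat F_n^m$. By Lemma A.1, one way to achieve (2.5) is to minimize over increasing finite sets of models with finitely supported noise whose union is $\bar d$-dense in $\mathcal L_m$. The estimator is then measurable and is found by solving finitely many linear programs.

A *Bernoulli shift* is a process obtained by applying a fixed measurable function to the successive shifts of a two-sided i.i.d. sequence. Every process (2.3) is one.

We use two classical theorems (Lukacs [19], Chapters 7 and 8). By Cramér's theorem, independent random variables with a Gaussian sum are Gaussian. By Marcinkiewicz's theorem and analytic continuation, a characteristic function whose logarithm is a polynomial near zero is Gaussian. We also use the following consequence of the Cauchy–Schwarz inequality for cross-spectra. If $A$ and $B$ are jointly stationary and square integrable, their spectral measures satisfy

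$$\|\nu_A-\nu_B\|_{\mathrm{TV}}\le C\|A_0-B_0\|_{L^2}(\|A_0\|_{L^2}+\|B_0\|_{L^2}),\tag{2.6}$$

where $C$ depends only on the dimension. We write $\mathcal Fg(\omega)=\sum_jg_je^{ij\omega}$ and take spectral densities with respect to $d\omega/2\pi$.

**3. Asymptotic results.** For a process (2.3), let $\mathcal A$ be the set of filters $a^i$ whose noise is not Gaussian. Let $\operatorname{ng}(F)$ be the Lévy distance from $F$ to the set of Gaussian laws, and set $\operatorname{dist}(a,\varnothing)=1$. Our first theorem says that every member of $\mathcal A$ is found, and that any other fitted filter carries nearly Gaussian noise.

THEOREM 3.1. *Let $X$ be any process of the form (2.3). With probability one,*

$$\min_{1\le l\le m}\operatorname{dist}(\hat a_n^l,a)\to0\qquad\text{for every }a\in\mathcal A\tag{3.1}$$

*and*

$$\operatorname{ng}(\hat F_n^l)\operatorname{dist}(\hat a_n^l,\mathcal A)\to0\qquad\text{for }l=1,\dots,m.\tag{3.2}$$

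*In particular, when $m=1$, $\operatorname{dist}(\hat a_n,a)\to0$ almost surely for every non-Gaussian linear process.*

We deduce this from the following rigidity theorem. Its normalizations can always be achieved by shifting the filters and changing $\mu$.

THEOREM 3.2. *Let $P_n\in\mathcal L_m$ be represented by filters $b_n^i$ and noise laws $F_n^i$, where $|b_{n,j}^i|$ is largest at $j=0$ and zero is a median of $F_n^i$. Suppose that $\bar d(P_n,P)\to0$ for some stationary law $P$. Then $P\in\mathcal L_m$. Moreover, every subsequence has a further subsequence along which:*

(i) *$F_n^i$ converges weakly to a law $F^i$ for each $i$;*

(ii) *$\|b_n^i-b^i\|_2\to0$ for some filter $b^i$, for each $i\in I:=\{i:F^i\text{ is not Gaussian}\}$;*

(iii) *$P$ has a representation (2.3) whose non-Gaussian terms are exactly those with filter $b^i$ and noise law $F^i$, $i\in I$.*

There are three ways in which such a sequence could degenerate. Increasingly rare noise values could keep a visible effect, a filter could split into pieces that drift apart, or part of a filter could spread over many small coefficients. All three occur under convergence of finite-dimensional distributions. Lemmas A.5, A.6 and A.7 rule them out in turn, the last two for non-Gaussian terms.

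PROOF. Let $\{U_t^i\}$ be independent and uniform on $(0,1)$, and let $W_{n,t}^i$ be the quantile function of $F_n^i$ evaluated at $U_t^i$. Then

$$Y^n=\mu_n+\sum_{i=1}^mb_n^i*W_n^i\tag{3.3}$$

has law $P_n$ for a suitable $\mu_n$. Lemma A.4 gives (i), and hence $W_{n,t}^i\to W_t^i$ almost surely, where $W_t^i$ is the quantile of $F^i$ at $U_t^i$. Lemmas A.6 and A.7 give (ii). By Lemma A.4 and Fatou's lemma, $(b^i,W^i)$ satisfies (2.2) for $i\in I$.

Put $\tilde b_n^i=b^i$ for $i\in I$ and $\tilde b_n^i=b_n^i$ otherwise. We claim that

$$\sum_j\mathrm E\big(1\wedge|b_{n,j}^iW_{n,0}^i-\tilde b_{n,j}^iW_0^i|^2\big)\to0.\tag{3.4}$$

On $\Omega_\kappa^i:=\{\kappa<U_0^i<1-\kappa\}$ the variables $W_{n,0}^i$ are uniformly bounded, so the contribution of this event tends to zero. On its complement we bound the two products separately. The contribution of the first vanishes as $n\to\infty$ and then $\kappa\to0$, by Lemma A.5. That of the second vanishes as $\kappa\to0$, uniformly in $n$, by (2.2) if $i\in I$ and because $\mathrm E(W_0^i)^2<\infty$ if $i\notin I$. This proves (3.4).

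Let $N=\sum_{i\in I}b^i*W^i$, and let $G^n$ be the Gaussian process $\sum_{i\notin I}b_n^i*W^i$ minus its mean. By (2.1) and (3.4), there are constants $\mu_n'$ with

$$Y_0^n-\mu_n'-N_0-G_0^n\overset P\to0.\tag{3.5}$$

Since $Y_0^n$ is tight and $\operatorname{Cov}(G_0^n)$ is bounded, we may assume that $\mu_n'\to\mu'$ and that $\operatorname{Cov}(G_0^n)$ converges. The law of $\mu'+N+G^n$ then tends to $P$ in $\bar d$. By Lemma A.8, the spectral density matrices $f_n$ of $G^n$ converge in $L^1$ to some $f$. Hence $P$ is the law of $\mu'+N+G$, where $G$ is Gaussian, is independent of $N$ and has spectral density $f$.

Each $f_n$ has rank at most $m-|I|$ almost everywhere, and so does $f$. A measurable eigendecomposition on $(0,\pi)$, extended by conjugation, expresses $f$ as a sum of $m-|I|$ matrices $(\mathcal Fg)(\mathcal Fg)^*$ with $g\in\ell^2(\mathbb Z;\mathbb R^d)$. Thus $G$ has the law of a sum of $m-|I|$ terms of (2.3) with Gaussian noise. This proves (iii) and that $P\in\mathcal L_m$. □

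PROOF OF THEOREM 3.1. Let $P$ be the law of $X$. By Lemma A.1, (2.5) and the density of $\bigcup_q\mathcal L_{m,q}$, we have $\bar d(\hat Q_n,P)\to0$ almost surely. Fix a sample path for which this holds, and apply Theorem 3.2 to any subsequence of $\{\hat Q_n\}$. By part (iii) and Lemma A.3, the sets $\{b^i:i\in I\}$ and $\mathcal A$ agree up to equivalence. Also $\operatorname{ng}(\hat F_n^l)\to0$ for $l\notin I$. So (3.1) and (3.2) hold along a further subsequence, and therefore along the whole sequence. □

We turn to the noise. Condition on the data, and extend an optimal coupling of $\hat P_n$ and $\hat Q_{n,[k]}$ to a space carrying the following: a variable $T$, uniform on $\{0,\dots,n-k\}$, which selects the data block, and the whole fitted process $\hat Y$ together with its noise sequences $\hat W^l$. If $S$ is independent of these and uniform on $\{1,\dots,k\}$, then

$$\mathrm E^*\rho(X_{T+S},\hat Y_S)=D_n(\hat Q_n),\tag{3.6}$$

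where $\mathrm E^*$ denotes expectation given the data. Define the residual $\hat Z_t^l$, $1\le t\le n$, to be a conditional median of $\hat W_S^l$ given $T+S=t$.

Suppose that all $m$ noise sequences in (2.3) are non-Gaussian and that their filters are pairwise inequivalent. By Theorem 3.1, we can relabel the fitted terms and choose signs $\sigma_n^i$ and delays $\tau_n^i$ so that

$$\|\sigma_n^i\hat a^i_{n,\cdot+\tau_n^i}-a^i\|_2\to0,\qquad i=1,\dots,m.\tag{3.7}$$

Let $\tilde F_n^i$ be the law of $\sigma_n^i\hat W_0^i$, centered at a median. We call $Z^i$ *recoverable* if $Z_0^i$ is a limit in probability of affine functions of finitely many $X_t$.

THEOREM 3.3. *In this setting, the following hold with probability one.*

(i) *The sequence $(\tilde F_n^1,\dots,\tilde F_n^m)$ is tight, and each of its limit points generates the law of $X$ when combined with $a^1,\dots,a^m$ and some $\mu$.*

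(ii) *If $Z^i$ is recoverable, then suitable translates of $\tilde F_n^i$ converge weakly to the law of $Z_0^i$, and*

$$\inf_{c\in\mathbb R}\frac1n\sum_{t=1}^n\rho\big(\sigma_n^i\hat Z_t^i+c,\ Z^i_{t+\tau_n^i}\big)\to0.\tag{3.8}$$

By part (i), the noise laws are consistently estimated, up to location, whenever the law of $X$ determines them. Section 4.2 shows that it does not always do so.

PROOF. We argue along subsequences. The shifts needed to normalize the filters in (3.7) as in Theorem 3.2 are bounded, so they may be taken constant. Since $\mathcal A$ has $m$ inequivalent members, $I=\{1,\dots,m\}$, and (i) follows. Let $\tilde W_t^i$ be $\sigma_n^i\hat W^i_{t-\tau_n^i}$ minus the chosen median. By (3.5), the finite-dimensional laws of $(\hat Y,\tilde W)$ converge to those of $(X',W)$, where $X'=\mu'+\sum_la^l*W^l$ has the law of $X$.

For (ii), take affine functions $\ell^{(r)}$ with $\ell^{(r)}(X)\to Z_0^i$ in probability. The difference $\ell^{(r)}(X)-Z_0^i$ is, up to a constant, a sum of multiples of the independent nondegenerate variables $Z_j^l$. Its characteristic function tends to one, so each coefficient tends to zero. Now $\ell^{(r)}(X')-W_0^i$ has the same coefficients and also converges in probability. Its limit is unchanged by removing finitely many terms, so it is a constant $c$ by the zero–one law. Thus $(X',W_0^i+c)$ has the law of $(X,Z_0^i)$, which proves the first assertion of (ii).

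Given $\epsilon>0$, fix $\ell=\ell^{(r)}$ with $\mathrm E\rho(\ell(X),Z_0^i)<\epsilon$, and write $\ell_t$ for its translate to time $t$. Put $s=S+\tau_n^i$, and note that $|\tau_n^i|\le q+O(1)=o(k)$ by (3.7). Then

$$\begin{aligned}
\limsup\mathrm E^*\rho(\tilde W_s^i+c,\ell_s(\hat Y))&\le\epsilon,\\
\lim\mathrm E^*\rho(\ell_s(\hat Y),\ell_{T+s}(X))&=0,\\
\limsup\mathrm E^*\rho(\ell_{T+s}(X),Z_{T+s}^i)&\le3\epsilon.
\end{aligned}$$

The first line follows from stationarity and weak convergence, and the second from (3.6) and $D_n(\hat Q_n)\to0$. The third follows from the ergodic theorem, since $T+s$ lies in $[-n,2n]$ and takes each value with probability at most $(n-k+1)^{-1}$. Hence $\mathrm E^*\rho(\sigma_n^i\hat W_S^i+c_n,Z^i_{T+S+\tau_n^i})\to0$ for some constants $c_n$.

Any median $w$ of a variable $W$ satisfies $\rho(w,z)\le2\mathrm E\rho(W,z)$ for all $z$. Since $T+S$ takes each value in $[k,n-k+1]$ with probability $(n-k+1)^{-1}$, (3.8) follows. □

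The last theorem describes the estimator when the model is wrong. Part (i) is a qualitative robustness property of the type studied by Papantoni-Kazakos and Gray [22].

THEOREM 3.4. (i) *Let $X$ satisfy (2.3) and let $\epsilon>0$. There is $\delta>0$, depending on $\epsilon$ and the law of $X$, such that the following holds almost surely. If the estimator is computed from any values $X'_{n,1},\dots,X'_{n,n}$ with $\limsup n^{-1}\sum_t\rho(X'_{n,t},X_t)\le\delta$, then $\limsup\min_l\operatorname{dist}(\hat a_n^l,a)\le\epsilon$ for every $a\in\mathcal A$.*

(ii) *Let $X$ be any Bernoulli shift, with law $P$. Then $D_n(\hat Q_n)\to\bar d(P,\mathcal L_m)$ almost surely, and this limit is zero if and only if $P\in\mathcal L_m$.*

PROOF. The proof of Theorem 3.1 applies to any sequence in $\mathcal L_m$ converging in $\bar d$ to the law $P$ of $X$. So there is $\delta>0$ such that every representation of every $Q\in\mathcal L_m$ with $\bar d(Q,P)\le3\delta$ has a filter within $\epsilon$ of each $a\in\mathcal A$. Replacing the data changes $D_n$ uniformly by at most $\delta+o(1)$. Lemma A.1 then gives $\limsup\bar d(\hat Q_n,P)\le2\delta$, which proves (i). Part (ii) follows from Lemma A.1, the density of $\bigcup_q\mathcal L_{m,q}$ and the closedness of $\mathcal L_m$. □

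**4. Examples.**

4.1. *Models covered.* Let $\phi(B)X_t=\theta(B)Z_t$, where $B$ is the backshift operator, the polynomials have no roots on the unit circle, and $Z_0$ is non-Gaussian with $\mathrm E\ln^+|Z_0|<\infty$. This includes the stable autoregressions of [1]. The Laurent series of $\phi/\theta$ shows that $Z$ is recoverable. Up to scale, delay and location, Theorems 3.1 and 3.3 therefore recover the Laurent coefficients of $\theta/\phi$, the noise law and the noise itself. The estimator uses neither the orders, nor the positions of the roots, nor a family of noise laws.

The same conclusions hold for every scalar non-Gaussian linear process with finite variance and almost everywhere nonzero transfer function, since the shifts of such a filter span $\ell^2$. Theorem 3.1 also covers stable processes with long memory, band-limited filters, discrete noise, noise with no logarithmic moment, and a single series that is a sum of several noncausal autoregressions and Gaussian error.

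4.2. *Two limitations.* First, the blocks must be longer than the fitted filter. If $Z$ is i.i.d. standard Cauchy and $q\ge k$, then $Z_t$ and $(Z_t+Z_{t-q})/2$ have the same $k$-dimensional law, so no criterion based on that law can separate their filters.

Second, the noise law need not be identifiable. Let $p$ be a symmetric density with finite variance whose characteristic function $\varphi_0$ vanishes outside $[-1,1]$. The density $p(z)(1+\cos4z)$ has a characteristic function $\varphi_1$ that equals $\varphi_0$ on $(-3,3)$ and vanishes outside $[-5,5]$. Let $\mathcal Fa$ vanish outside $[-\epsilon,\epsilon]$. A finite linear combination of the $X_t$ has the form $\sum_jx_jZ_j$, with $\mathcal Fx$ supported in the same interval. Bernstein's inequality gives $|x_{j+1}-x_j|\le\|x\|_\infty/5$ when $\epsilon$ is small.

If $\prod_j\varphi_1(x_j)\ne0$, then $\|x\|_\infty\le5$ and no $|x_j|$ lies in $(1,3)$. As $x_j\to0$ and its steps are at most one, $\|x\|_\infty\le1$. The same bound holds if $\prod_j\varphi_0(x_j)\ne0$. So the two products always agree, and the two noise laws generate the same process.

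## APPENDIX

We first prove the sampling lemma and the uniqueness lemmas, and then the lemmas behind Theorem 3.2. The first is a version, for real values and short blocks, of the result of Ornstein and Weiss [21].

LEMMA A.1. *If $X$ is a Bernoulli shift with law $P$ and (2.4) holds, then $\sup_{Q\in\mathcal L_{m,q}}|D_n(Q)-\bar d(Q,P)|\to0$ almost surely.*

PROOF. Given $\epsilon>0$, approximate $X_0$ by a finite-valued function of finitely many of the underlying i.i.d. variables. This gives an $M$-dependent process $X'$, with law $P'$ and at most $A$ values, such that $(X,X')$ is stationary and ergodic and $\mathrm E\rho(X_0,X_0')<\epsilon$. Let $\hat P_n'$ be its empirical block law. By the ergodic theorem, $\limsup\bar d_k(\hat P_n,\hat P_n')\le\epsilon$.

The blocks of $X'$ split into $k+M$ i.i.d. families. By Hoeffding's inequality, the probability that some word has a frequency differing from its mean by more than $n^{-1/3}$ is at most

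$$2A^k(k+M)\exp\{-2n^{-2/3}\lfloor(n-k+1)/(k+M)\rfloor\},$$

which is summable. Since $A^kn^{-1/3}\to0$, we obtain

$$\limsup\bar d_k(\hat P_n,P'_{[k]})\le\epsilon\quad\text{a.s.}\tag{A.1}$$

For a law $\pi$ on $k$-blocks, let $\pi^\infty$ be the stationary law obtained by concatenating independent blocks with a uniformly random phase. Clearly $\bar d(\pi_1^\infty,\pi_2^\infty)\le\bar d_k(\pi_1,\pi_2)$. If $Q$ is $q$-dependent, then $\bar d(Q,Q_{[k]}^\infty)\le q/k$. Indeed, cut the process into blocks with a random phase and erase the first $q$ values of each. The remaining pieces are independent, and the erased values can be redrawn within each block from their conditional law. For $q\ge M$ it follows that

$$0\le\bar d(Q,P')-\bar d_k(Q_{[k]},P'_{[k]})\le2q/k.$$

Together with (A.1) and $\bar d(P,P')<\epsilon$, this bounds the upper limit of the supremum by $2\epsilon$. □

The next lemma provides a substitute for higher-order cumulants when there are no moments. Differencing a log characteristic function and then applying Marcinkiewicz's theorem is the classical method for finite linear forms (Kagan, Linnik and Rao [16]). For infinite forms, we make the function smooth by averaging it along sinusoids.

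Let $\Gamma$ be a countable torsion-free abelian group, and let $b^1,\dots,b^r$ be unit vectors of $\ell^2(\Gamma;\mathbb R^d)$, no two of which differ by a shift and a sign. For $u\in\ell^2(\Gamma;\mathbb R^d)$, put $x_j^i(u)=\sum_tu_t\cdot b_{t-j}^i$. Below, $u$ and $v$ are finitely supported. Let $\psi_\pm^i$ be real characteristic functions such that

$$\sum_j\{1-\psi_\pm^i(x_j^i(u))\}<\infty\qquad\text{for all }u.\tag{A.2}$$

Choose $\delta>0$ so that all $\psi_\pm^i\ge1/2$ on $[-2\delta,2\delta]$, and set $L^i=\ln\psi_-^i-\ln\psi_+^i$ there. Call $u$ *small* if $|x_j^i(u)|\le\delta$ for all $i,j$. For a quadratic form $\Sigma$ and small $u,v$, define

$$\Lambda(u)=\Sigma(u)+\sum_{i,j}L^i(x_j^i(u)),\qquad\Delta_v\Lambda(u)=\Lambda(u+v)+\Lambda(u-v)-2\Lambda(u).$$

LEMMA A.2. (a) *If $\Delta_v\Lambda(u)=0$ for all small $u,v$, then every $L^i$ is a polynomial near zero.*

(b) *Let $C$ range over the cosets of a subgroup of $\Gamma$. Suppose that $\Delta_v\Lambda(u)=\sum_C\Delta_{v1_C}\Lambda(u)$ whenever $u$, $v$ and all $v1_C$ are small. Then $L^i$ is a polynomial near zero for every $i$ such that $b^i$ is not supported on one coset.*

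PROOF. A real characteristic function $\psi$ satisfies

$$|\psi(y+x)+\psi(y-x)-2\psi(y)|\le2\{1-\psi(x)\},\qquad|\psi(y\pm x)-\psi(y)|^2\le2\{1-\psi(x)\}.$$

Taylor's formula for the logarithm on $[1/2,1]$ therefore gives

$$|\Delta_xL^i(y)|\le12\{2-\psi_+^i(x)-\psi_-^i(x)\},\qquad|x|,|y|\le\delta.\tag{A.3}$$

Fix $e\in\mathbb R^d$. On the dual group of $\Gamma$, with its Haar probability measure, define the $L^2$ functions $B^i(\chi)=\sum_t(e\cdot b_t^i)\chi(t)$. Take Følner sets $E_N\subset\Gamma$, and put

$$K_N(\omega)=\frac1{|E_N|}\Big|\sum_{t\in E_N}\omega(t)\Big|^2,\qquad w_N(t)=\int K_N(\omega)\omega(t)\,d\omega=\frac{|E_N\cap(E_N+t)|}{|E_N|}.$$

Each $w_N$ has finite support, and $w_N\to1$ pointwise. (For $\Gamma=\mathbb Z$, one can take the Fejér kernel.) Let

$$d_{N,j}^i(\chi)=\sum_tw_N(t)\chi(t)\,e\cdot b_{t-j}^i=\int K_N(\omega)(\omega\chi)(j)B^i(\omega\chi)\,d\omega.$$

For all $j$, $|d_{N,j}^i(\chi)|\le M_N^i(\chi):=\int K_N(\omega)|B^i(\omega\chi)|\,d\omega$. By Parseval's identity, $M_N^i\to|B^i|$ and $d_{N,j}^i\to\chi(j)B^i$ in $L^2$. Along a subsequence, all these limits hold almost everywhere. Fix a $\chi$ at which they hold and are finite, and put

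$$A_i=|B^i(\chi)|,\qquad\epsilon=\delta\Big/\Big(1+\sup_{N,i}M_N^i(\chi)\Big).$$

For complex $z$ with $|z|\le\epsilon$, the function $u_{N,z}(t)=w_N(t)\operatorname{Re}\{z\chi(t)\}e$ is small, because $x_j^i(u_{N,z})=\operatorname{Re}\{zd_{N,j}^i(\chi)\}$.

Let $h\in C_c^\infty(-\epsilon,\epsilon)$ be even with $\int h=0$. Write $h(y)=g(y^2)$ with $g$ smooth, and set $R(z)=-\pi^{-1}\int_{\mathbb R}g'(|z|^2+s^2)\,ds$. The function $R$ is rotation invariant and supported in $|z|<\epsilon$, and polar coordinates show that $\int R(y+is)\,ds=h(y)$. Define

$$\tilde L^i(x)=\int L^i(x+A_iy)h(y)\,dy.$$

This function is even, and it is smooth on $(-\delta,\delta)$: it is a convolution with a smooth function if $A_i>0$, and it vanishes if $A_i=0$. The term $\Delta_v\Sigma(u)=2\Sigma(v)$ integrates to zero against $R$. So (A.2), (A.3), dominated convergence and rotation invariance give, for small $v$,

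$$\int_{\mathbb C}\Delta_v\Lambda(u_{N,z})R(z)\,dz\to2\sum_{i,j}\{\tilde L^i(x_j^i(v))-\tilde L^i(0)\}.\tag{A.4}$$

Apply (A.4) to the hypothesis, with $sv$ in place of $v$ and $s$ near zero. Since $x^i(v)\in\ell^2$ and $\tilde L^i$ is smooth and even, the right side of (A.4) can be expanded termwise in $s$ to any order. For even $p\ge2$, the coefficient of $s^p$ yields

$$\sum_{i\in J}(\tilde L^i)^{(p)}(0)\,T_{p,i}(v)=0\qquad\text{for all }v.\tag{A.5}$$

In case (a), $J=\{1,\dots,r\}$ and $T_{p,i}(v)=\sum_jx_j^i(v)^p$. In case (b),

$$T_{p,i}(v)=\sum_jx_j^i(v)^p-\sum_C\sum_jx_j^i(v1_C)^p.$$

This vanishes identically if $b^i$ is supported on one coset, and $J$ consists of the remaining indices.

Let $l\in J$. For $(i,j)\ne(l,0)$ we have $|x_j^i(b^l)|<1$, because the vectors are inequivalent and $\Gamma$ is torsion-free. These numbers tend to zero as $j$ leaves finite sets, so they are bounded by some $\theta<1$. In case (b) we may also assume that $\|b^l1_C\|_2\le\theta$ for all $C$. Choose a finitely supported $v^l$ with $x_0^l(v^l)=1$ and $\|v^l-b^l\|_2<1-\theta$. Every other number raised to the power $p$ in $T_{p,i}(v^l)$ has modulus less than one, and these numbers are square summable. Hence the matrix $[T_{p,i}(v^l)]_{i,l\in J}$ tends to the identity as $p\to\infty$.

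Fix an even $p$ for which this matrix is invertible. By (A.5), $(\tilde L^l)^{(p)}(0)=0$ for all $l\in J$. Given $l$, choose $e$ and $\chi$ so that $A_l>0$. Then $\int L^l(A_ly)h^{(p)}(y)\,dy=0$ for all even $h$ as above, and for all odd $h$ by parity. So the $p$th distributional derivative of $L^l$ is constant near zero. □

If $\varphi$ is the characteristic function of $Z_0$, then $1-|\varphi(s)|^2\le4\mathrm E(1\wedge s^2Z_0^2)$. So (2.2) implies (A.2) for $|\varphi|^2$, and likewise for finite products of such functions.

LEMMA A.3. *Two representations (2.3) of the same law have the same set $\mathcal A$, up to equivalence.*

PROOF. Let $b^1,\dots,b^r$ represent the equivalence classes of all filters in either representation. Let $\psi_+^i$ be the product of the functions $|\varphi|^2$ over the terms of the first representation in class $i$, and define $\psi_-^i$ likewise from the second. With $\Sigma=0$, equality of the laws gives $\Lambda=0$, so Lemma A.2(a) applies. If one of $\psi_\pm^i$ is Gaussian, the other is Gaussian by Marcinkiewicz's theorem. By Cramér's theorem, so is every noise law in that class. □

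In Lemmas A.4–A.7 we assume the hypotheses of Theorem 3.2 and use the realization (3.3). Each $P_n$ is a $\bar d$-limit of finite moving averages, and hence so is $P$. By gluing, for every $\epsilon>0$ there is an $M$ such that, for all large $n$, the variables $\{U_t^i\}$ can be made jointly stationary with an $M$-dependent process $X'$ satisfying

$$\mathrm E\rho(Y_0^n,X_0')\le\epsilon^2/16.\tag{A.6}$$

For every real function $H$ with $|H(x)-H(y)|\le4\rho(x,y)$, we then have

$$H(Y_t^n)-\mathrm EH(Y_0^n)=V_t+R_t,\qquad\|R_0\|_{L^2}\le\epsilon,\tag{A.7}$$

where $V_t=H(X_t')-\mathrm EH(X_0')$ is centered, $M$-dependent and bounded by 4. Splitting into residue classes modulo $M+1$ shows that, for finitely supported $g$,

$$\Big\|\sum_tg_tV_t\Big\|_{L^4}\le C_\epsilon\|g\|_2.\tag{A.8}$$

When a single term of (3.3) is under discussion, we drop the index $i$.

LEMMA A.4. *For each $i$, $\{F_n^i\}$ is tight and $\sup_n\sum_j\mathrm E(1\wedge|b_{n,j}^i|^2(W_{n,0}^i)^2)<\infty$.*

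PROOF. Let $\omega(s)$ be the supremum of $-\ln|\mathrm Ee^{ix\cdot Y_0^n}|^2$ over $n$ and $|x|\le s$. Since $Y_0^n$ is tight, $\omega(s)\to0$ as $s\to0$. Let $W_n^\circ$ be the symmetrization of $W_{n,0}$, and let $\beta_j$ be a fixed coordinate of $b_{n,j}$. Then $\sum_j\mathrm E\{1-\cos(x\beta_jW_n^\circ)\}\le\omega(s)$ for $0\le x\le s$.

Average over $x$, and use $1-y^{-1}\sin y\ge(1\wedge y^2)/7$ and the symmetrization inequality $\mathrm P(|W_{n,0}|>w)\le2\mathrm P(|W_n^\circ|>w)$. Summing over the coordinates and recalling that $\|b_n\|_2=1$, we get

$$\mathrm E(1\wedge s^2W_{n,0}^2)\le\sum_j\mathrm E(1\wedge s^2|b_{n,j}|^2W_{n,0}^2)\le14d\,\omega(s).$$

Both assertions follow. □

The next proof uses the principle, familiar from level-one inequalities for Boolean functions (Talagrand [23]), that a rare event has small total correlation with a family of independent variables.

LEMMA A.5. *For each $i$,*

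$$\lim_{\kappa\to0}\limsup_{n\to\infty}\sum_j\mathrm E\big[1\wedge|b_{n,j}^i|^2(W_{n,0}^i)^2;\ U_0^i\notin(\kappa,1-\kappa)\big]=0.$$

PROOF. Fix a coordinate, and let $\beta_j$ and $y_t$ be that coordinate of $b_{n,j}$ and $Y_t^n$. Choose $s_0\in(0,1]$ so that $|\mathrm Ee^{isy_0}|\ge1/2$ for all $n$ and $0\le s\le s_0$. Take $\kappa=2^{-l_0}$ with $l_0\ge2$, and let $J$ range over the intervals $(2^{-l-1},2^{-l}]$ and $[1-2^{-l},1-2^{-l-1})$, $l\ge l_0$. Let $\varphi$ be the characteristic function of $W_{n,0}$ and $\varphi_J$ its conditional characteristic function given $U_0\in J$. Factoring the term $\beta_jW_{n,-j}$ out of $y_0$ gives, for $0\le s\le s_0$,

$$|\varphi_J(s\beta_j)-\varphi(s\beta_j)|\le2\big|\mathrm E[e^{isy_0}\mid U_{-j}\in J]-\mathrm Ee^{isy_0}\big|.\tag{A.9}$$

Apply (A.7) to $\cos(sy_t)$ and $\sin(sy_t)$. As the $U_j$ are independent and $\mathrm ER_0=0$, Bessel's inequality gives

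$$\sum_j\sum_J|J|\,(\mathrm E[R_0\mid U_{-j}\in J])^2\le\epsilon^2.$$

By stationarity, $\mathrm E[V_0\mid U_{-j}\in J]=\mathrm E[V_j\mid U_0\in J]$. By Hölder's inequality and (A.8), $|\sum_jg_j\mathrm E[V_j\mid U_0\in J]|\le C_\epsilon|J|^{-1/4}\|g\|_2$, and so

$$\sum_j\sum_J|J|\,(\mathrm E[V_0\mid U_{-j}\in J])^2\le C_\epsilon^2\sum_J|J|^{1/2}.$$

Also $\sum_j|1-\varphi(s\beta_j)|^2\le4\sum_j\mathrm E(1\wedge\beta_j^2W_{n,0}^2)$ is bounded, by Lemma A.4. Combining these bounds with (A.9), we have for large $n$

$$\sup_{0\le s\le s_0}\sum_J|J|\sum_j|1-\varphi_J(s\beta_j)|^2\le C(\epsilon^2+C_\epsilon^2\kappa^{1/2}+\kappa),\tag{A.10}$$

where $C$ does not depend on $n$, $\epsilon$ or $\kappa$.

Let $w_J$ be the infimum of $|W_{n,0}|$ on $\{U_0\in J\}$. On this event $W_{n,0}$ does not change sign. Since $\int_0^1(1-\cos sy+\sin sy)\,ds\ge(1\wedge y)/7$ for $y\ge0$, it follows that

$$1\wedge s_0^2\beta_j^2w_J^2\le98\int_0^1|1-\varphi_J(ss_0\beta_j)|^2\,ds.$$

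On $\{U_0\in J\}$ we also have $|W_{n,0}|\le w_{J'}$, where $J'$ is the next interval outward, and $|J|=2|J'|$. Therefore $\sum_j\mathrm E[1\wedge s_0^2\beta_j^2W_{n,0}^2;U_0\notin(\kappa,1-\kappa)]$ is at most 196 times the left side of (A.10). Let $n\to\infty$, $\kappa\to0$ and $\epsilon\to0$ in this order, and sum over the coordinates. □

From now on we work along a subsequence for which Theorem 3.2(i) holds. In the next proof we follow all the large coefficients of the filters at once, as in the concentration-compactness method of Lions [18].

LEMMA A.6. *Along a further subsequence, for each $i\in I$ there is $b^i$ with $\|b^i\|_2\le1$ and $\|b_n^i-b^i\|_\infty\to0$.*

PROOF. For each $i$ and $n$, let $T_n^{i,1}=0,T_n^{i,2},\dots$ be distinct positions of the largest, second largest, etc., of the numbers $|b_{n,j}^i|$. Outside the first $l$ positions these numbers are at most $l^{-1/2}$. The sequences $\{T_n^{i,l}\}_n$ and the constant sequence 1 generate a countable group of integer sequences. By a diagonal argument, we may assume that each member $\gamma$ is eventually constant or has $|\gamma_n|\to\infty$. Identifying sequences that are eventually equal gives a countable torsion-free abelian group $\Gamma$, which contains $\mathbb Z$ as the constant sequences.

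We may also assume that $b_{n,\gamma_n}^i\to b_\gamma^i$ for all $i$ and $\gamma$, and that the finite-dimensional laws of $\{Y_{\gamma_n}^n,W_{n,\gamma_n}^i\}$ converge to those of a family $\{Y_\gamma,W_\gamma^i\}_{\gamma\in\Gamma}$. The $W_\gamma^i$ are independent with laws $F^i$. By Fatou's lemma, $\|b^i\|_2\le1$ and $(b^i,W^i)$ satisfies (2.2) on $\Gamma$. Define

$$G_\gamma=Y_\gamma-\sum_{i=1}^m(b^i*W^i)_\gamma.$$

We show that $G$ is Gaussian and independent of the $W_\gamma^i$. Let finite sets $\Gamma_L$ increase to $\Gamma$, and put $G_\gamma^L=Y_\gamma-\sum_i\sum_{j\in\Gamma_L}b_{\gamma-j}^iW_j^i$. The field $G^L$ is independent of $\{W_j^i:j\in\Gamma_L,\ i\le m\}$, since this holds before passing to the limit. After centering, $G^L\to G$ in probability. Hence $G$ is independent of all the $W_\gamma^i$.

For finitely supported $u$, choose $n=n(L)$ increasing fast enough. Then $\sum_\gamma u_\gamma\cdot G_\gamma$ is the limit in law, after centering, of

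$$\sum_i\sum_{j\notin\{\gamma_n:\gamma\in\Gamma_L\}}x_{n,j}^iW_{n,j}^i,\qquad x_{n,j}^i=\sum_\gamma u_\gamma\cdot b_{n,\gamma_n-j}^i.$$

The coefficients in this sum are bounded in $\ell^2$. They tend to zero uniformly, because $\Gamma_L$ eventually contains each $\gamma-T^{i,l}$ with $u_\gamma\ne0$. Split each summand according to whether $U_j^i\in(\kappa,1-\kappa)$. For fixed $\kappa$, the first part has, after centering, only Gaussian limit laws, by Lindeberg's theorem. By Lemma A.5 and (2.1), the centered second part tends to zero in probability as $L\to\infty$ and then $\kappa\to0$. The Gaussian laws form a weakly closed set, so $G$ is Gaussian.

Consequently, with $\varphi^i$ the characteristic function of $F^i$,

$$-\ln\Big|\mathrm E\exp\Big(i\sum_\gamma u_\gamma\cdot Y_\gamma\Big)\Big|^2=\Sigma(u)-\sum_{i,j}\ln|\varphi^i(x_j^i(u))|^2\tag{A.11}$$

for a quadratic form $\Sigma$. Indices in different cosets of $\mathbb Z$ correspond to times whose distance diverges. By (A.6), the restrictions of $Y$ to the cosets are therefore mutually independent, and (A.11) is additive over cosets.

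Discard the terms with $b^i=0$, rescale the others to unit norm, and merge equivalent ones by multiplying their characteristic functions. Lemma A.2(b) now applies, with $\psi_-^i=1$. By the theorems of Marcinkiewicz and Cramér, $b^i$ is supported on one coset for each $i\in I$. Since $|b_\gamma^i|\le|b_0^i|$, it vanishes outside $\mathbb Z$.

Thus each of the $l$ largest coefficients of $b_n^i$ either stays eventually at a fixed position or tends to zero, while the others are at most $l^{-1/2}$. Together with pointwise convergence on $\mathbb Z$, this proves the lemma. □

To exclude the remaining degeneration, we apply a bounded nonlinearity to $Y^n$ and then a filter matched to the small coefficients. The output must be asymptotically Gaussian, yet it contains a multiple of one noise variable as an independent summand.

LEMMA A.7. *Along the subsequence of Lemma A.6, $\|b_n^i-b^i\|_2\to0$ for each $i\in I$.*

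PROOF. Suppose not. Then there is a coordinate such that, along a subsequence, $c_n:=\beta_n-\beta$ satisfies $\|c_n\|_2\to c>0$, where $\beta_n$ and $\beta$ are that coordinate of $b_n$ and $b$. By Lemma A.6, $\|c_n\|_\infty\to0$. Let $y_t$ be the same coordinate of $Y_t^n$, and define $H$ and $\dot H$ by $H(Y_t^n)=\arctan y_t$ and $\dot H(Y_t^n)=(1+y_t^2)^{-1}$. Both are admissible in (A.7). With $X\sim P$, put $\lambda=\mathrm E\dot H(X_0)>0$.

We first construct finitely supported real sequences $g_n$ such that, along a subsequence,

$$\sup_n\|\mathcal Fg_n\|_\infty<\infty,\qquad\|g_n\|_\infty\to0,\qquad\langle g_n,\beta_n\rangle\to\gamma\ne0.\tag{A.12}$$

As $W_0$ is nondegenerate, we can choose $\eta_t$, a bounded function of $U_t$ that vanishes when $U_t$ is near 0 or 1, with mean zero, variance one and $\tau:=\mathrm E\eta_0W_0\ne0$. Let $\theta_{n,t}=\mathrm E[H(Y_t^n)\eta_0]$. The variable $y_t^\circ=y_t-\beta_{n,t}W_{n,0}$ is independent of $U_0$, and $W_{n,0}$ is uniformly bounded where $\eta_0\ne0$. Taylor's formula gives, uniformly in $n$ and $t$,

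$$\theta_{n,t}=\beta_{n,t}\,\mathrm E[\eta_0W_{n,0}]\,\mathrm E\{1+(y_t^\circ)^2\}^{-1}+O(\beta_{n,t}^2).$$

Thus $\theta_{n,t}=\beta_{n,t}(\lambda\tau+\epsilon_{n,t})$, where $\lim_{T\to\infty}\limsup_n\sup_{|t|>T}|\epsilon_{n,t}|=0$. Pass to a subsequence along which $\theta_n$ converges weakly in $\ell^2$ to some $\theta$. Treating $|t|\le T$ and $|t|>T$ separately, we obtain

$$\|\theta_n-\theta-\lambda\tau c_n\|_2\to0.\tag{A.13}$$

Since $P$ is a $\bar d$-limit of finitely dependent laws, (2.6) shows that $H(X_t)$ has a spectral density $f$. Make $X$ jointly stationary with the uniform variables in such a way that $\mathrm E\rho(X_0,Y_0^n)\to0$, and let $\theta'_{n,t}=\mathrm E[H(X_t)\eta_0]$ under the $n$th coupling. Bessel's inequality gives $\|\theta_n'-\theta_n\|_2\to0$. The projection of $H(X_t)$ on the span of the $\eta_j$ is $\sum_j\theta'_{n,t-j}\eta_j$, so $|\mathcal F\theta_n'|^2\le f$ almost everywhere. The weak limit $\theta$ obeys the same bound. Hence $e_n:=\theta_n'-\theta$ satisfies $|\mathcal Fe_n|\le2f^{1/2}$. By (A.13), also $\|e_n\|_\infty\to0$ and $\langle e_n,\beta_n\rangle\to\lambda\tau c^2$.

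Define $g_n$ by $\mathcal Fg_n=1_{\{f\le K\}}\mathcal Fe_n$, so that $\|\mathcal Fg_n\|_\infty\le2K^{1/2}$. This $g_n$ is the convolution of $e_n$ with a fixed real $\ell^2$ sequence, and therefore $\|g_n\|_\infty\to0$. Moreover $\|g_n-e_n\|_2^2\le4\int_{\{f>K\}}f\,d\omega/2\pi$. So (A.12) holds when $K$ is large, and it is preserved when $\mathcal Fg_n$ is replaced by a Fejér mean of sufficiently high order.

Now consider $S_n=\sum_tg_{n,t}\{H(Y_t^n)-\mathrm EH(Y_0^n)\}$, and use (A.7). By the spectral representation, $\|\sum_tg_{n,t}R_t\|_{L^2}\le\epsilon\|\mathcal Fg_n\|_\infty$. The sum $\sum_tg_{n,t}V_t$ has bounded variance, and its cumulant of order $p\ge3$ is $O(\sum_t|g_{n,t}|^p)=o(1)$, so all its limit laws are Gaussian. As $\epsilon$ is arbitrary, $S_n$ is tight and all its limit laws are Gaussian.

Let $S_n^\circ$ be obtained from $S_n$ by replacing each $\arctan y_t$ with $\arctan y_t^\circ$. It is independent of $W_{n,0}$, and Taylor's formula gives

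$$S_n=S_n^\circ+W_{n,0}\sum_tw_{n,t}\dot H(Y_t^n)+O(\|g_n\|_\infty W_{n,0}^2),\qquad w_{n,t}=g_{n,t}\beta_{n,t}.$$

Here $\|w_n\|_1$ is bounded and $\|w_n\|_2\to0$. By (A.7) and (A.8) for $\dot H$, the weighted sum has standard deviation at most $C_\epsilon\|w_n\|_2+\epsilon\|w_n\|_1$. It therefore converges in probability to $\gamma\lambda$, and

$$S_n=S_n^\circ+\gamma\lambda W_{n,0}+o_p(1).$$

In the limit, a Gaussian variable is the sum of $\gamma\lambda W_0$ and an independent variable. By Cramér's theorem $W_0$ is Gaussian, which contradicts $i\in I$. □

LEMMA A.8. *Let $N$ be stationary, and let $G^n$ be centered stationary Gaussian processes independent of $N$, with spectral density matrices $f_n$. If $\operatorname{Cov}(G_0^n)$ converges and the laws of $N+G^n$ form a $\bar d$-Cauchy sequence, then $f_n$ converges in $L^1$.*

PROOF. Let $H:\mathbb R^d\to[-K,K]^d$ be coordinatewise clipping, and write

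$$H(N_t+G_t^n)=A_t^n+B_t^n,\qquad A_t^n=\mathrm E[H(N_t+G_t^n)\mid N].$$

The processes $A^n$ and $B^n$ are uncorrelated at all lags, so their spectral measures add. By (2.6), the spectral measures of the left side are Cauchy in total variation. So are those of $A^n$, since $A_t^n=h_n(N_t)$ and the functions $h_n(x)=\mathrm EH(x+G_0^n)$ converge uniformly. Hence the spectral measures of $B^n$ are Cauchy for each $K$.

Finally, $B_0^n-G_0^n=\xi-\mathrm E[\xi\mid N]$, where $\xi=H(N_0+G_0^n)-H(N_0)-G_0^n$ satisfies

$$|\xi|\le2|G_0^n|\,1\{|N_0|+|G_0^n|>K\}.$$

So $\sup_n\|B_0^n-G_0^n\|_{L^2}\to0$ as $K\to\infty$. Another application of (2.6) shows that $\{f_n\}$ is Cauchy in $L^1$. □

## REFERENCES

[1] Andrews, B., Calder, M. and Davis, R. A. (2009). Maximum likelihood estimation for $\alpha$-stable autoregressive processes. *Ann. Statist.* **37** 1946–1982.

[2] Bassetti, F., Bodini, A. and Regazzini, E. (2006). On minimum Kantorovich distance estimators. *Statist. Probab. Lett.* **76** 1298–1302.

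[3] Bickel, P. J. and Bühlmann, P. (1996). What is a linear process? *Proc. Natl. Acad. Sci. USA* **93** 12128–12131.

[4] Bickel, P. J. and Bühlmann, P. (1997). Closure of linear processes. *J. Theoret. Probab.* **10** 445–479.

[5] Breidt, F. J. and Davis, R. A. (1992). Time-reversibility, identifiability and independence of innovations for stationary time series. *J. Time Ser. Anal.* **13** 377–390.

[6] Breidt, F. J., Davis, R. A., Lii, K.-S. and Rosenblatt, M. (1991). Maximum likelihood estimation for noncausal autoregressive processes. *J. Multivariate Anal.* **36** 175–198.

[7] Chan, K.-S., Ho, L.-H. and Tong, H. (2006). A note on time-reversibility of multivariate linear processes. *Biometrika* **93** 221–227.

[8] Cheng, Q. (1992). On the unique representation of non-Gaussian linear processes. *Ann. Statist.* **20** 1143–1145.

[9] Donoho, D. (1981). On minimum entropy deconvolution. In *Applied Time Series Analysis II* 565–608. Academic Press, New York.

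[10] Findley, D. F. (1986). The uniqueness of moving average representations with independent and identically distributed random variables for non-Gaussian stationary time series. *Biometrika* **73** 520–521.

[11] Gassiat, E. (1993). Adaptive estimation in noncausal stationary AR processes. *Ann. Statist.* **21** 2022–2042.

[12] Goto, Y. and Bernard, G. (2026). Parametric generalized spectrum for heavy-tailed time series. arXiv:2603.28112.

[13] Gouriéroux, C., Monfort, A. and Renne, J.-P. (2020). Identification and estimation in non-fundamental structural VARMA models. *Rev. Econom. Stud.* **87** 1915–1953.

[14] Gouriéroux, C. and Zakoïan, J.-M. (2015). On uniqueness of moving average representations of heavy-tailed stationary processes. *J. Time Ser. Anal.* **36** 876–887.

[15] Gray, R. M., Neuhoff, D. L. and Shields, P. C. (1975). A generalization of Ornstein's $\bar d$ distance with applications to information theory. *Ann. Probab.* **3** 315–328.

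[16] Kagan, A. M., Linnik, Yu. V. and Rao, C. R. (1973). *Characterization Problems in Mathematical Statistics.* Wiley, New York.

[17] Lii, K.-S. and Rosenblatt, M. (1982). Deconvolution and estimation of transfer function phase and coefficients for non-Gaussian linear processes. *Ann. Statist.* **10** 1195–1208.

[18] Lions, P.-L. (1984). The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **1** 109–145.

[19] Lukacs, E. (1970). *Characteristic Functions*, 2nd ed. Griffin, London.

[20] O'Connor, K., McGoff, K. and Nobel, A. B. (2021). Estimation of stationary optimal transport plans. arXiv:2107.11858.

[21] Ornstein, D. S. and Weiss, B. (1990). How sampling reveals a process. *Ann. Probab.* **18** 905–930.

[22] Papantoni-Kazakos, P. and Gray, R. M. (1979). Robustness of estimators on stationary observations. *Ann. Probab.* **7** 989–1002.

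[23] Talagrand, M. (1996). How much are increasing sets positively correlated? *Combinatorica* **16** 243–258.

[24] Velasco, C. (2022). Estimation of time series models using residuals dependence measures. *Ann. Statist.* **50** 3039–3063.
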